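\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}

\title{Simply generated trees with\\ exponential height dependent weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study planar rooted trees of size $N$ whose weight is a product of branching weights, one for each vertex, and a factor $e^{-\mu h}$, where $h$ is the height. For every sequence of branching weights and every real $\mu$, we prove that the local limit exists and identify it. It has a single spine, or a multi-spine structure, or exactly one vertex of infinite degree. For a critical offspring variable $\xi$ of variance $\sigma^2$ and $\mu>0$, the multi-spine phase occurs if and only if $\E[(1+\xi)^\beta e^{\sqrt{8\mu\xi}/\sigma}]$ is finite, where $\beta$ is explicit. In that phase the volume of the ball of radius $r$ is almost surely asymptotic to $\mu\sigma^2r^3/6$. For heavier tails the height penalty causes condensation.
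\end{abstract}

\tableofcontents

\section{Introduction}

Simply generated trees include the size-conditioned Bienaym\'e--Galton--Watson (BGW) trees, and their local limits are completely understood. By a theorem of Janson \cite{J}, the limit exists for every sequence of branching weights. It is either the single spine tree of Kesten \cite{K86} or a \emph{condensation tree}, with one vertex of infinite degree, of the kind found in \cite{JS,JJS}.

Much less is known when the weight also depends on the height. Durhuus and \"Unel \cite{DU} weighted uniform planar trees by $e^{-\mu h}$ and determined the local limit for all real $\mu$. They found a single spine for $\mu\le0$. For $\mu>0$ they found a multi-spine tree, which Abraham, Bouaziz and Delmas \cite{ABD} had obtained from a different conditioning. Addario-Berry, Corsini, Maitra and \"Unel \cite{ACMU} have since let $\mu>0$ depend on the size, and have also studied the height, the width and the root degree. These works concern geometric offspring distributions, for which explicit formulas are available.

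Our purpose is to extend the local limit theorem of \cite{DU} to the full generality of Janson's theorem. Let $w_k\ge0$, $k\geq0$, be any branching weights with $w_0>0$ and $w_k>0$ for some $k\ge2$. On planar rooted trees with $N$ vertices we consider
\begin{equation}\label{nu}
\nu_N^{(\mu)}(T)=\frac1{Z_N}\,e^{-\mu h(T)}\prod_{v\in T}w_{k_v}\,,
\end{equation}
where $k_v$ is the number of children of $v$ and $\mu\in\mathbb R$ is fixed. As recalled in subsection \ref{s21}, the weights determine a canonical offspring variable $\xi$, with distribution $p$ and mean $m\in[0,1]$. Set $\mu_0=\ln m$. We prove that \emph{the measures $\nu_N^{(\mu)}$ always have a local limit}, and that it is as follows.
\begin{itemize}
\item[i)] If $\mu\le\mu_0$, it is Kesten's tree for the exponential tilt of $p$ with mean $e^\mu$ (Theorem \ref{thmK}).
\item[ii)] If $m=1$, $\mu>0$ and
\begin{equation}\label{crit}
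\E\,\xi^3<\infty\quad\text{and}\quad \E\Big[(1+\xi)^{\beta}\,e^{\sqrt{8\mu\xi}/\sigma}\Big]<\infty\,,
\end{equation}
where
\[
\sigma^2=\operatorname{Var}\xi\,,\qquad \beta=\frac14+\frac\mu2\Big(1-\frac{2\,\E[\xi(\xi-1)(\xi-2)]}{3\sigma^4}\Big)\,,
\]
it is a locally finite multi-spine tree (Theorem \ref{main}).
\item[iii)] In all other cases it is a condensation tree. The vertex of infinite degree lies in generation $r$ with probability $(1-me^{-\mu})(me^{-\mu})^r$ (Theorems \ref{thmsub}, \ref{thmstar} and \ref{main}).
\end{itemize}

Thus the phase diagram of \cite{DU} persists for critical distributions with an exponential moment, but finite variance is far from sufficient. If $p$ has a power law tail, of whatever order, every $\mu>0$ produces condensation. If $p$ is critical and $p_k$ is of order $k^{-\theta}e^{-\alpha\sqrt k}$, there is a second transition at $\mu=\alpha^2\sigma^2/8$. The transition point itself belongs to the multi-spine phase exactly when $\theta>\beta+1$. In case ii) we also show that the ball $B_r$ of radius $r$ satisfies $|B_r|/r^3\to\mu\sigma^2/6$ almost surely. For uniform trees, the almost sure bounds in \cite{DU} differ by a factor $\log r$.

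For $\mu>\mu_0$ we do not compute the asymptotics of $Z_N$, and instead compare weights by cutting and regluing trees. Section 2 provides the tools for this, including a ratio estimate based on Kesten's pattern-switching argument \cite{K63}. Section 3 treats $\mu\le\mu_0$ by the strategy of \cite{DU}, using the grafting events of Abraham and Delmas \cite{AD}. In section 4 we show that, for $\mu>\mu_0$, every limit point is a mixture of the condensation tree and a tree built from a solution of a linear equation, and we settle the case $m<1$. Such solutions correspond to space-time harmonic functions of the BGW process, whose relation to conditioned limits is well known \cite{O,ABD}. In section 5 we prove that for $m=1$ a solution exists precisely under \eqref{crit}, and that it is unique. A path-switching argument in the spirit of Karlin and McGregor \cite{KM} then shows that its existence rules out condensation. Weights with zero radius of convergence are treated in the appendix.

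\section{Preliminaries}

\subsection{Spaces of trees and BGW measures}\label{s21}

Vertices of a planar rooted tree are labelled by their Ulam--Harris addresses, and the root is $\emptyset$. By the \emph{degree} of $v$ we mean its number of children $k_v\in\{0,1,\dots,\infty\}$. Convergence of the degree at each address makes the set $\cT$ of trees a compact metrisable space \cite{J}, in which finite trees are isolated. An event is \emph{local} if it depends on finitely many addresses. Sets that are both open and closed are local, and they determine weak convergence.

We write $|v|$ for the generation of $v$, with $|\emptyset|=0$. The $r$'th generation is $D_r$, and $B_r$ is the tree formed by generations $0,\dots,r$. For a locally finite limit, weak convergence means that the law of each $B_r$ converges, which is the notion used in \cite{DU}. The size $|T|$ is the number of vertices, and the height $h(T)$ is the number of non-empty generations. These agree with the conventions of \cite{DU} once a root edge is added. The same notation is used for forests, that is, finite sequences of trees. The \emph{fringe tree} at $v$ consists of $v$ and its descendants. If $v$ is a leaf of a finite tree $t$, then $\cT(t,v)$ is the set of trees obtained by replacing $v$ by an arbitrary tree.

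Let $d=\gcd\{k\mid w_k>0\}$. We always take $N\equiv1 \pmod d$. Suppose $\Phi(x)=\sum w_kx^k$ has radius of convergence $R>0$, and let $x$ be the largest point of $(0,R]$ with $x\Phi'(x)/\Phi(x)\le1$. Replacing $w_k$ by
\[
p_k=w_kx^k/\Phi(x)
\]
does not change \eqref{nu}, and we make this replacement. The mean $m$ of $p$ satisfies $0<m\le1$, and if $m<1$ then $f(x)=\sum p_kx^k$ has radius of convergence $1$, see \cite{J}. If $R=0$ we put $p_0=1$ and $m=0$. Unless otherwise stated we assume $R>0$.

Let $\rho$ be the BGW measure of $p$, so that $\rho(F)=\prod_vp_{k_v}$ for a finite forest $F$. Define $\tau\in(0,1]$ and a distribution $q$ by
\[
\frac{\tau f'(\tau)}{f(\tau)}=\min(m,e^\mu)\,,\qquad q_k=\frac{p_k\tau^k}{f(\tau)}\,.
\]
Thus $q=p$ for $\mu\ge\mu_0$. Let $\hat\lambda$ be the law of the following two-type tree. Normal vertices have normal children, in number distributed according to $q$. The root is special. A special vertex has $k<\infty$ children with probability $e^{-\mu}kq_k$, and then exactly one of them, chosen uniformly, is special. With the remaining probability it has infinitely many children, all normal. This is Kesten's tree if $\mu\le\mu_0$, and a condensation tree if $\mu>\mu_0$. In both cases
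\begin{equation}\label{kesten}
\hat\lambda\big(\cT(t,v),\ v\text{ is special}\big)=e^{-\mu|v|}\prod_{u\in t,\,u\ne v}q_{k_u}\,.
\end{equation}

Below, $\xi,\xi_1,\xi_2,\dots$ are independent with law $p$, and
\[
S_s=\xi_1+\dots+\xi_s\,,\qquad \pi_s(z)=\PP(S_s=s+z)\,.
\]
The letter $C$ denotes positive constants, which may depend on $p$ and $\mu$, and $\asymp$ means equality up to such factors. If $m=1$ and $\sigma<\infty$, the local central limit theorem provides $s_0\in d\mathbb N$ such that
\begin{equation}\label{llt}
\pi_s(z)\ge C^{-1}s^{-1/2}\qquad\text{for } s\ge s_0,\quad |z|\le\sqrt s,\quad d\mid s+z\,.
\end{equation}
In general we have
\begin{equation}\label{subexp}
\pi_s(0)=e^{-o(s)}\,,\qquad s\in d\mathbb N\,.
\end{equation}
To see this, truncate $f$ to a polynomial $f_K$ of large degree $K$, and tilt its coefficients by $x_K^k$ so that the mean becomes $1$. Then $x_K\ge 1$ and $x_K\to1$, since $\sum_{k\le K}(k-1)p_kx^k$ is eventually positive for each $x>1$. By \eqref{llt} for the tilted law, $\liminf\pi_s(0)^{1/s}\ge f_K(x_K)/x_K\ge f_K(1)/x_K$, which tends to $1$.

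\subsection{Paths and partition functions}

Set $W(F)=\rho(F)e^{-\mu h(F)}$. Let $Z_{n,k}(A)$ be the total weight of the forests in $A$ with $n$ vertices and $k$ trees. We omit $A$ if there is no restriction, so $Z_N=Z_{N,1}$ and $Z_{0,0}=1$.

A \emph{path} of length $n$ is a sequence of integers $\omega=(\omega_0,\dots,\omega_n)$ with $\omega_i\ge1$ for $i<n$, whose \emph{degrees} $k_i=\omega_i-\omega_{i-1}+1$ are non-negative. Let $L(\omega)$ be the number of iterations of $i\mapsto i+\omega_i$ needed to get from $0$ to a value $\ge n$, and put
\[
\rho(\omega)=\prod_ip_{k_i}\,,\qquad W(\omega)=\rho(\omega)e^{-\mu L(\omega)}\,.
\]
Listing degrees in breadth-first order identifies the forests with $k$ trees and $n$ vertices with the paths of length $n$ from $k$ to $0$. Here $\omega_i$ counts the vertices that have been discovered but not explored after $i$ steps. Each iteration exhausts one generation, so $L=h$ and the two definitions of $W$ agree.

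\begin{lem}\label{paths}
\begin{itemize}
\item[i)] For a concatenation $\omega\omega'$, the weight $W(\omega\omega')$ equals $W(\omega)W(\omega')$ or $e^\mu W(\omega)W(\omega')$.
\item[ii)] Call a path from $x\ge1$ to $y\ge0$ a \emph{connector} if it never goes below the chord joining its endpoints. The connectors of length $s$ have total $\rho$-weight at least $\pi_s(y-x)/s$. If $y\geq1$, they satisfy $L\le1+s/\min(x,y)$.
\item[iii)] We have $Z_N\ge e^{-o(N)}$. If $m=1$ and $\sigma<\infty$, then $Z_N\ge e^{-C\sqrt N}$ for large $N$.
\end{itemize}
\end{lem}

\begin{proof}
The map $i\mapsto i+\omega_i$ is non-decreasing. Hence $L(\omega)+L(\omega')$ iterations suffice to traverse $\omega\omega'$, while $(L(\omega)-1)+(L(\omega')-1)$ do not. This proves i). Any sequence of increments has a cyclic shift that stays on or above the chord, which gives ii).

For iii), fix $\ell\ge2$ with $p_\ell>0$. Take $j=\lceil\sqrt N\rceil$ steps of degree $\ell$ from $1$ to $x=1+j(\ell-1)$. Continue with a connector from $x$ to $x$ of length $s=N-1-j\ell$, and finish with $x$ steps of degree $0$. These paths have $L=O(\sqrt N)$, so $Z_N\ge e^{-C\sqrt N}\pi_s(0)$. Now use \eqref{llt} and \eqref{subexp}.
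\end{proof}

Let $M_t(F)$ be the number of vertices of $F$ whose fringe tree is $t$.

\begin{lem}\label{fringe}
Let $\mu>\mu_0$ and let $t$ be a finite tree. Uniformly in $n,k\geq1$ and $0<\delta<1$,
\[
Z_{n,k}\le Cn\,,\qquad Z_{n,k}\big(|M_t-n\rho(t)|>\delta n\big)\le Cn\,e^{-\delta^2n/C}\,.
\]
\end{lem}

\begin{proof}
In depth-first order, $M_t$ counts the occurrences of a fixed word in the degree sequence. In $\xi_1,\dots,\xi_n$ this count has mean $n\rho(t)+O(1)$, and changing one entry changes it by at most $|t|$. By the bounded differences inequality \cite{M}, it deviates from its mean by $x$ or more with probability at most $2e^{-2x^2/(n|t|^2)}$. This proves the lemma for $\mu\ge0$.

For $\mu_0<\mu<0$, choose $\alpha>1$ with $\alpha\mu>\mu_0$. Since $\rho(h>r)\le m^r$, a BGW forest of $k\le n$ trees satisfies $\E e^{-\alpha\mu h}\le Cn$. H\"older's inequality completes the proof.
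\end{proof}

A family of forests is called \emph{negligible} if its weight is $o(Z_N)$. By Lemma \ref{paths} iii), this applies to the exceptional forests in Lemma \ref{fringe} when $\delta$ is fixed and $n\asymp N$.

\begin{lem}\label{ratio}
\begin{itemize}
\item[i)] Let $\mu>\mu_0$ and let $A$ be a local event. For $0<\delta<1$ and $s\in d\mathbb Z$ with $|s|\le n/2$,
\[
Z_{n,k}(A)\le e^{\delta|s|}\Big(Z_{n+s,k}(A)+Cn^2e^{-\delta^2n/C}\Big)\,.
\]
If $A$ imposes no restriction, $C$ does not depend on $k$.
\item[ii)] For all $\mu\ge\mu_0$ we have $Z_{N+d}/Z_N\to1$.
\end{itemize}
\end{lem}

\begin{proof}
There are trees $t_0,t_1$ of positive weight and equal height with $|t_1|=|t_0|+d$. Indeed, write $d$ as a difference of two sums of degrees from the support of $p$. Take a tree with many leaves below its top generation, and give some of these leaves the degrees of one sum or of the other.

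Fringe copies of $t_0$ and $t_1$ are disjoint. Switching one of them to the other changes neither the height of the forest nor the remaining copies. Let $V$ be a finite set of addresses that determines $A$ and is closed under taking ancestors. Let $M_i'$ count the copies of $t_i$ rooted outside $V$, so $|M_i'-M_{t_i}|\le|V|$. Counting switches in both directions gives
\begin{equation}\label{switch}
Z_{n+d,k}(A)\ge\sum_{F\in A,\ |F|=n}W(F)\,\frac{\rho(t_1)}{\rho(t_0)}\,\frac{M'_0(F)}{M'_1(F)+1}\,,
\end{equation}
and similarly for $n-d$ with the indices exchanged. By Lemma \ref{fringe},
\[
Z_{n,k}(A)\le e^{\delta}Z_{n\pm d,k}(A)+Cn\,e^{-\delta^2n/C}\,,
\]
the case of bounded $\delta n$ being covered by $Z_{n,k}\le Cn$. Iteration gives i), and hence ii) for $\mu>\mu_0$.

Let $\mu=\mu_0$. Then $W(T)\le m^{-1}\sum_v\rho(T)m^{-|v|}$, where the sum is over leaves. By \eqref{kesten}, the terms with $|v|=r$ are proportional to the law of Kesten's tree cut at its special vertex in generation $r$. If $|T|=N$, this cut tree has $n'=N-r-1$ normal vertices. Special vertices have a normal child independently with a fixed positive probability. So for small $\epsilon$ the terms with $n'<\epsilon N$ have exponentially small sum.

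For the remaining $r$, the degrees of the normal vertices in depth-first order form an initial segment of an i.i.d.\ sequence. At most one copy of $t_0$ or $t_1$ contains a special vertex. As in Lemma \ref{fringe}, for fixed $\delta$ we get $|M_{t_i}-n'\rho(t_i)|\le\delta n'$ outside a set of exponentially small weight. Now \eqref{switch} and its counterpart give ii).
\end{proof}

\section{The case $\mu\le\mu_0$}

\subsection{The partition function}

\begin{lem}\label{pole}
Let $\mu\le\mu_0$ and $g_c=\tau/f(\tau)$. Then $Z_{N-d}/Z_N\to g_c^{\,d}$.
\end{lem}

\begin{proof}
For $\mu=\mu_0$ this is Lemma \ref{ratio} ii). Let $\mu<\mu_0$, so that $g_c<1$. We adapt the argument of \cite[subsection 3.1]{DU}. Let $X(g)=\sum_T\rho(T)g^{|T|}$, and let $X_r$ be the same sum restricted to $h(T)\le r$. Then $X=gf(X)$, $X(g_c)=\tau$, $X_0=0$ and $X_{r+1}=gf(X_r)$. Hence
\[
X_{r+1}-X_r=\phi_r\cdot(X_r-X_{r-1})\,,\qquad \phi_r=g\int_0^1f'\big(uX_r+(1-u)X_{r-1}\big)\,du\,.
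\]
Put $\phi=gf'(X)$, so that $\phi(g_c)=e^\mu$, and fix $g_1\in(g_c,1)$. For $|g|\le g_1$ we have $|X_r|\le X(g_1)<1$ and $|\phi_r|\le\theta:=\phi(g_1)<1$. It follows that $X-X_r$ and $\phi-\phi_r$ are $O(\theta^r)$ there. Moreover,
\begin{equation}\label{Zg}
\sum_NZ_Ng^{N-1}=e^{-\mu}p_0\sum_{r\ge0}e^{-\mu r}\prod_{l=1}^r\phi_l(g)\,.
\end{equation}

The function $\phi$ is a power series in $g^d$ with non-negative coefficients, and $g^k$ occurs in it whenever $k\ge1$ and $p_k>0$. So $|\phi(g)|<e^\mu$ if $|g|\le g_c$ and $g^d\ne g_c^d$, and \eqref{Zg} is analytic near such points. Near $g_c$, the product in \eqref{Zg} equals $\phi^r(\Pi+O(\theta^r))$, where $\Pi=\prod_{l\geq1}(\phi_l/\phi)$ is analytic and $\Pi(g_c)>0$. There, \eqref{Zg} differs from $e^{-\mu}p_0\Pi/(1-e^{-\mu}\phi)$ by an analytic function.

As a function of $g^d$, the series therefore has a unique dominant singularity, which is a simple pole. Thus $Z_Ng_c^N$ tends to a positive constant.
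\end{proof}

\subsection{Lower bounds and the local limit}

\begin{thm}\label{thmK}
For $\mu\le\mu_0$, the measures $\nu_N^{(\mu)}$ converge weakly to $\hat\lambda$.
\end{thm}

\begin{proof}
Fix $r$, and let $v$ be a leaf in generation $r$ of a finite tree $t$. Replacing $v$ by $T'$ gives a tree of height at least $r+h(T')$. Since $\mu\le0$, Lemma \ref{pole} yields
\[
\liminf_N\nu_N^{(\mu)}(\cT(t,v))\ge e^{-\mu r}g_c^{|t|-1}\prod_{u\ne v}p_{k_u}=e^{-\mu r}\prod_{u\ne v}q_{k_u}\,.
\]
By \eqref{kesten}, the right-hand sides add up to $1$ over all such pairs $(t,v)$. Any finitely many of the sets $\cT(t,v)$ are disjoint on trees of sufficiently large size, and $B_r$ is constant on each of them. Hence the law of $B_r$ converges to its law under $\hat\lambda$.
\end{proof}

\section{The case $\mu>\mu_0$}

\subsection{The structure of limit points}

Let $\eta_{N,j}$ be the measure on $\cT^j$ giving mass $W(F)/Z_N$ to each forest with $N+j-1$ vertices. Grafting the $j$ trees on leaves of a fixed tree $t$ of positive weight shows that $Z_{N+j-1,j}\le C_jZ_{N+|t|-1}$. So the mass of $\eta_{N,j}$ is bounded in $N$.

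Let $\nu$ be a limit point of $(\nu_N^{(\mu)})$. By compactness there is a subsequence along which $\eta_{N,j}\to\eta_j$ for every $j$, with $\eta_1=\nu$. Put $\eta_0=0$. By Lemma \ref{ratio}, the limits do not change if the size of the forests is shifted by a fixed multiple of $d$. The $\eta_j$ are invariant under permutations of the trees and have two further properties.
\begin{itemize}
\item[(a)] On the event that the last tree equals a given finite tree $t$, the measure of the other trees is $\rho(t)\eta_{j-1}$.
\item[(b)] On the event that the roots have finite degrees $k_1,\dots,k_j$, the measure of the fringe trees at their children is $e^{-\mu}p_{k_1}\cdots p_{k_j}\,\eta_{k_1+\dots+k_j}$.
\end{itemize}
Indeed, the weight factorises exactly in (b). It does so in (a) unless the other trees are lower than $t$. Such forests are negligible, by Lemma \ref{fringe} applied to a higher tree.

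We first show that large generations reproduce according to $p$.

\begin{lem}\label{typical}
Fix $j,r\ge1$, $\ell\ge0$ and $\epsilon>0$. Call a generation \emph{atypical} if the proportion of its vertices with degree $\ell$ differs from $p_\ell$ by more than $\epsilon$. Then
\[
\lim_{K\to\infty}\limsup_{N}\ \eta_{N,j}\big(|D_r|\ge K,\ D_r\text{ atypical}\big)=0\,.
\]
\end{lem}

\begin{proof}
We may assume $\epsilon<1$. Let $k\in d\mathbb N$ be large, and let $E$ be the event that $\xi_1,\dots,\xi_k$ are atypical. By \eqref{subexp}, with probability $e^{-o(k)}$ the variables $\xi_{k+1},\dots,\xi_{2k}$ have sum $k$ and contain $\ell$ in a proportion within $\epsilon/2$ of $p_\ell$. Given the multiset of all $2k$ values, the proportions in the two halves differ by more than $\epsilon/2$ with probability at most $2e^{-\epsilon^2k/8}$. This is Hoeffding's bound for sampling without replacement \cite{H}. Therefore
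\[
\PP(E,\ S_k=l)\le e^{-\epsilon^2k/9}\,\pi_{2k}(l-k)\qquad\text{for all }l\ge0\,.
\]
A connector of length $2k$ from $k$ to $l$ satisfies $\omega_i\ge(2k-i)/2$. Each iteration thus at least halves the remaining length, and $L\le1+\log_2(2k)$. By Lemma \ref{paths},
\[
Z_{n+k,k}\ge k^{-C}\sum_l\pi_{2k}(l-k)Z_{n-k,l}\,.
\]
With $\delta=\epsilon^2/20$, these bounds and Lemma \ref{ratio} give, for $n\ge k$,
\begin{align*}
Z_{n,k}(D_0\text{ atypical})&=e^{-\mu}\sum_l\PP(E,\ S_k=l)Z_{n-k,l}\\
&\le e^{-2\delta k}Z_{n+k,k}\le e^{-\delta k}\big(Z_{n,k}+Cn^2e^{-\delta^2n/C}\big)\,.
\end{align*}

Apply this to the forest rooted in $D_r$, and sum over the degrees in the earlier generations. By Lemma \ref{fringe} for a tree of height greater than $r$, that forest has size $n\asymp N$ outside a negligible set. The $\limsup$ in the statement is therefore $O(e^{-\delta K})$.
\end{proof}

\begin{lem}\label{infinite}
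Under $\eta_j$, on the event that the first root has infinite degree, the fringe trees at its children are i.i.d.\ with law $\rho$, and the other $j-1$ trees are a.e.\ finite.
\end{lem}

\begin{proof}
Restrict $\eta_{N,j}$ to the event that the first root has degree at least $K$, and let first $N$ and then $K$ tend to infinity. Lemma \ref{typical} shows successively, for $r=1,2,\dots$, that $|D_r|$ tends to infinity and that the empirical distribution of the degrees in $D_r$ tends to $p$, both in measure. Given the degrees in the earlier generations and the multiset of degrees in $D_r$, the latter are arranged uniformly at random. Hence the degrees of any fixed finite set of descendants of the first root become independent with law $p$. This is the first claim.

Now exchange the $i$'th tree, $i\ge2$, with the fringe tree at the first child of the first root. This map is a homeomorphism of the set where that child exists. It preserves the size and changes the height by at most $1$, so it changes $\eta_j$ by a factor at most $e^{|\mu|}$. Since $\rho$-a.e.\ tree is finite, the second claim follows from the first.
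\end{proof}

To describe the locally finite part of $\nu$, introduce
\[
b_l=\E\binom\xi l\in[0,\infty]\,,\qquad \psi(u)=\sum_{l\ge1}b_lu^l\,,\qquad G(j,l)=[u^l]\,\psi(u)^j\,,
\]
where $\psi$ is a formal series and $0\cdot\infty=0$. The \emph{spine equation} for a sequence $c_j\in[0,\infty)$ is
\begin{equation}\label{spine}
e^\mu c_j=\sum_{l\ge j}G(j,l)\,c_l\,,\qquad j\ge1\,.
\end{equation}

A solution with $c_1=1$ defines a random tree without leaves, the \emph{spine}, with generation sizes $J_r$ and $J_0=1$. Given $J_r=j$, the vertices of generation $r$ have \emph{spine degrees} $l_1,\dots,l_j\ge1$ with probability
\begin{equation}\label{trans}
e^{-\mu}\,b_{l_1}\cdots b_{l_j}\,c_{l_1+\dots+l_j}/c_j\,.
\end{equation}
We decorate the spine as in \cite{ABD}. Independently, a vertex of spine degree $l$ gets total degree $k$ with probability $p_k\binom kl/b_l$. Its spine children are placed uniformly among the $k$ positions, and its other children carry independent trees with law $\rho$. Let $\lambda^c$ be the law of the resulting tree. Summing over the set of spine vertices in generation $r$ gives
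\begin{equation}\label{ball}
\lambda^c(B_r=t)=e^{-\mu r}\rho(B_r=t)\,H(|D_r(t)|)\,,\qquad H(k)=\sum_{j=1}^k\binom kjc_j\,.
\end{equation}

\begin{prop}\label{mixture}
Let $c_j$ be the $\eta_j$-measure of the event that all $j$ trees are infinite and locally finite. Then $c$ satisfies \eqref{spine}, and
\[
\nu=c_1\lambda^{c/c_1}+(1-c_1)\hat\lambda\,,
\]
where the first term is absent if $c_1=0$.
\end{prop}

\begin{proof}
Sum over the degrees of the roots and over the sets of children with infinite fringe trees. By (b) and (a), this gives \eqref{spine}. In the same way, the restriction of $\nu$ to locally finite trees is given by the right-hand side of \eqref{ball}.

For any other tree, let $v$ be a vertex of infinite degree in the first generation containing one. By (b) and Lemma \ref{infinite}, the tree belongs a.e.\ to $\cT(t,v)$ for a unique pair $(t,v)$ with $t$ finite, and the fringe trees at the children of $v$ are i.i.d.\ with law $\rho$. By (a) and (b), this pair has mass
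\[
\nu(k_\emptyset=\infty)\,e^{-\mu|v|}\prod_{u\in t,\,u\ne v}p_{k_u}\,.
\]
Comparison with \eqref{kesten} shows that this part of $\nu$ is a multiple of $\hat\lambda$.
\end{proof}

\subsection{The local limit for $m<1$}

Given $M\geq1$, call a vertex \emph{large} if its fringe tree has more than $M$ vertices. The next lemma holds for arbitrary branching weights, including $R=0$, with $W(F)=e^{-\mu h(F)}\prod_v w_{k_v}$.

\begin{lem}\label{two}
Let $0<2\epsilon<\alpha$ and $N\ge M/\epsilon$. Let $\cA$ be the set of forests with two trees and $N+1$ vertices in which both roots are large, at most $\epsilon N$ vertices are large, and at least $\alpha N$ leaves have a large parent. Then $W(\cA)\le C\epsilon Z_N$, where $C$ depends only on $\alpha$, $\mu$ and $w_0$.
\end{lem}

\begin{proof}
Let $\mu\le0$. Replace a leaf of one tree by the other tree, which can be done in at least $\alpha N$ ways. The result has size $N$ and weight at least $W(F)/w_0$. It has at most $\epsilon N+M\le2\epsilon N$ large vertices. The operation is undone by specifying a large vertex and the order of the two trees. Hence $\alpha N\,W(\cA)\le4\epsilon Nw_0Z_N$.

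Let $\mu>0$. For a large vertex $v$, let $x_v$ be the number of its children that are leaves and $y_v$ the number that are large. Detach the fringe tree at $v$, leaving a leaf in its place. In the detached tree, replace one leaf child of $v$ by the tree from which it was detached, and a second leaf child by the other tree. There are $x_v(x_v-1)$ ways to do this. The result has size $N$ and weight at least $e^{-\mu}W(F)/w_0$, and its root has at most $y_v+2$ large children.

The operation is undone by specifying a large child of the root, the leaf left in place of $v$, and the order of the two trees. Therefore
\[
\sum_{F\in\cA}W(F)\sum_{v\text{ large}}\frac{x_v(x_v-1)}{y_v+2}\le2Ne^\mu w_0Z_N\,.
\]
Over the large vertices we have $\sum(x_v-1)_+\ge\alpha N/2$ and $\sum(y_v+2)\le3\epsilon N$. By the Cauchy--Schwarz inequality, the inner sum is at least $\alpha^2N/(12\epsilon)$.
\end{proof}

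\begin{thm}\label{thmsub}
If $0<m<1$ and $\mu>\mu_0$, the measures $\nu_N^{(\mu)}$ converge weakly to $\hat\lambda$.
\end{thm}

\begin{proof}
Apply Lemma \ref{fringe} to all trees of size at most $M$, and let $\delta>0$. Outside a negligible set, a forest with $N+1$ vertices has at most $2\rho(|T|>M)N$ large vertices. It also has at least $(p_0-\delta)N$ leaves. At most $(mp_0+\delta)N$ of them have a parent that is not large, because $mp_0$ is the mean number of leaf children of the root under $\rho$.

Lemma \ref{two} with $\alpha=(1-m)p_0/2$ now gives $c_2\le C\rho(|T|>M)$ for all large $M$, with $c$ as in Proposition \ref{mixture}. So $c_2=0$. Since $G(j,j+1)>0$, equation \eqref{spine} forces $c_j=0$ for all $j\ge2$. For $j=1$ it then reads $e^\mu c_1=mc_1$, whence $c_1=0$. Thus $\hat\lambda$ is the only limit point.
\end{proof}

Lemma \ref{two} also yields the following result, as shown in the appendix.

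\begin{thm}\label{thmstar}
If $R=0$, then for every real $\mu$ the measures $\nu_N^{(\mu)}$ converge weakly to the point mass at the infinite star, whose root has infinitely many children, all of them leaves.
\end{thm}

\section{The case $m=1$ and $\mu>0$}

\subsection{The spine equation}

We now have $b_1=1$, $b_2=\sigma^2/2$ and $G(j,j)=1$. Equation \eqref{spine} takes the form $c=Qc$, where
\[
Q(j,l)=\frac{G(j,l)}{e^\mu-1}\quad\text{for }l>j\,,\qquad Q(j,l)=0\quad\text{otherwise}.
\]
A non-zero solution has infinitely many positive entries, and
\begin{equation}\label{harnack}
c_j\ge Q(j,j+1)\,c_{j+1}=\frac{jb_2}{e^\mu-1}\,c_{j+1}\,.
\end{equation}
So all its entries are positive. From now on a \emph{solution} is non-zero and normalised by $c_1=1$. Then $\sum_lb_lc_l=e^\mu$, and all $b_l$ are finite.

The process $J$ stays put with probability $e^{-\mu}$ at each step. It reaches $j$ at its $s$'th jump with probability $Q^s(1,j)c_j$. Given $J_r=j$, the probability that $i$ specified vertices have spine degrees $l_1,\dots,l_i$ is at most
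\begin{equation}\label{reveal}
b_{l_1}\cdots b_{l_i}\,c_{j'}/c_j\,,\qquad j'=j-i+l_1+\dots+l_i\,.
\end{equation}
This follows from \eqref{trans} and \eqref{spine}, since $u^{l_1+\dots+l_i}\psi^{j-i}$ is coefficientwise at most $\psi^{j'}$.

\begin{lem}\label{few}
For any solution and any $\delta>0$, almost surely only finitely many spine vertices $v$ have spine degree at least $\max(2,\delta J_{|v|})$.
\end{lem}

\begin{proof}
By \eqref{reveal}, the expected number of such vertices is at most
\begin{equation}\label{count}
C\sum_{l\ge2}b_l\sum_{s\ge0}\ \sum_{j\le l/\delta}j\,Q^s(1,j)\,c_{j+l-1}\,.
\end{equation}
We compare with spines in which the branching into $l$ takes place at the root. For $n\ge1$,
\[
\frac{G(i,i+n)}i=\sum_{k\ge1}\frac1i\binom ik[u^n]\big(\psi(u)/u-1\big)^k
\]
is non-decreasing in $i$. Hence $Q(i+l-1,i'+l-1)\ge(1+\frac{l-1}i)Q(i,i')$. The factor equals $l$ for $i=1$, and is at least $1+\delta/2$ for $i\le l/\delta$. For $s\ge1$ and $j\le l/\delta$ it follows that
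\[
j\,Q^s(1,j)\le\delta^{-1}(1+\delta/2)^{1-s}\,Q^s(l,j+l-1)\,.
\]
Since $Q^sc=c$, the sum \eqref{count} is at most $C_\delta\sum_lb_lc_l<\infty$.
\end{proof}

\begin{lem}\label{gevrey}
If a solution exists, there is a constant $\Lambda$ such that
\begin{equation}\label{G}
b_l\le(\Lambda l)^{l-1}\,,\qquad l\ge1\,.
\end{equation}
\end{lem}

\begin{proof}
Fix $\delta\in(0,1)$, to be chosen below. Let $\psi_n$ be $\psi$ truncated at degree $\delta n$, and let $\psi_n^{\circ r}$ be its $r$'th iterate. Reveal the spine degrees one at a time in breadth-first order, until the number $l$ of discovered but unexplored spine vertices is at least $n$. By Lemma \ref{few}, for large $n$, with probability at least $\frac12$ all revealed degrees are at most $\delta n$. In that case $l\le2n$.

Complete the last generation by giving its unexplored vertices degree $1$. The stopped configuration can be recovered from the completed one, so \eqref{reveal} gives
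\[
\frac12\le\sum_{l=n}^{2n}c_l\sum_{r\ge1}e^{-\mu(r-1)}[u^l]\psi_n^{\circ r}\,.
\]
On the other hand, $\sum_{l\ge n}b_lc_l\to0$. So for every large $n$ there is $l\in[n,2n]$ with
\begin{equation}\label{bl}
b_l\le\sum_{r\ge1}e^{-\mu(r-1)}[u^l]\psi_n^{\circ r}\,.
\end{equation}

Put $U_k=(\E\xi^k)^{1/(k-1)}$ for $k\ge2$. This is the $L^{k-1}$-norm of the size-biased version of $\xi$, so it is non-decreasing in $k$. Since $b_k\le U_k^{k-1}/k!\le(eU_k/k)^{k-1}$, it suffices to prove that $U_k/k^2$ is bounded. Suppose it is not. Choose $n$ such that $\Gamma=U_n/n^2$ is the maximum of $U_k/k^2$ over $k\le n$, with $n$ and $\Gamma$ both large.

Then $b_k\le(e\Gamma k)^{k-1}$ for $k\le n$. Set $u_r=1/(\delta\Gamma(6n+r))$. For $0\le u\le u_0$ and $k\le\delta n$ we have $e\Gamma ku\le\frac12$, and hence
\[
\psi_n(u)\le u+(b_2+C\Gamma^2u)u^2\le u+\delta\Gamma u^2\,.
\]
Thus $\psi_n(u_{r+1})\le u_r$, which implies
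\[
[u^l]\psi_n^{\circ r}\le u_0u_r^{-l}\le(\delta\Gamma)^{l-1}(6n+r)^l\,.
\]
Inserting this in \eqref{bl} yields $b_l\le(C_1\delta\Gamma n)^{l-1}$, where $C_1\geq1$ depends only on $\mu$.

Separating the cases $\xi<2l$ and $\xi\ge2l$ gives $\E\xi^l\le(2l)^{l-1}+2^{l-1}l!\,b_l$. Since $l!\le l^{l-1}$, we obtain
\[
\Gamma n^2=U_n\le U_l\le4n+4C_1\delta\Gamma n^2\,.
\]
For $\delta=1/(8C_1)$ this is a contradiction.
\end{proof}

We next exhibit an approximate solution. Assuming $b_3<\infty$, set
\[
a_j=\frac{\kappa^jj^\gamma}{j!}\,,\qquad \kappa=\frac\mu{b_2}\,,\qquad\gamma=1+\mu\Big(1-\frac{b_3}{b_2^2}\Big)\,.
\]

\begin{lem}\label{approx}
Assume \eqref{G}, let $x_0\ge2$, and put $\delta=1/(2\Lambda\kappa x_0)$. Define $\tilde G(j,\cdot)$ and $\tilde Q(j,\cdot)$ like $G(j,\cdot)$ and $Q(j,\cdot)$, but with the degrees above $\max(3,\delta j)$ omitted from $\psi$. Then
\[
(\tilde Qa)_j=a_j\big(1+O(j^{-2})\big)\,.
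\]
Moreover, $\tilde G(j,j+n)a_{j+n}/a_j$ is at most $Cx_0^{-n}$, and it tends to $\mu^n/n!$ as $j\to\infty$.
\end{lem}

\begin{proof}
Let $u=\kappa x/j$, with $x$ complex and $|x|\le x_0$. For $l\le\delta j$ we have $\Lambda l|u|\le\frac12$. Hence, uniformly in $x$,
\begin{align*}
\sum_n\tilde G(j,j+n)\Big(\frac{\kappa x}j\Big)^n&=\big(1+b_2u+b_3u^2+O(j^{-3})\big)^j\\
&=e^{\mu x}\Big(1+\Big(\frac{b_3}{b_2^2}-\frac12\Big)\frac{\mu^2x^2}j+O(j^{-2})\Big)\,.
\end{align*}
By Cauchy's estimate, the coefficient of $x^n$ is $O(x_0^{-n})$, and that of the error term is $O(j^{-2}x_0^{-n})$. Furthermore,
\[
\Big(\frac j\kappa\Big)^n\frac{a_{j+n}}{a_j}=\frac{(1+n/j)^\gamma}{\prod_{i=1}^n(1+i/j)}=1+\frac{\gamma n-n(n+1)/2}{j}+O\Big(\frac{n^C}{j^2}\Big)\,,
\]
and the middle expression is bounded uniformly in $j$ and $n$. This proves the last two claims.

Multiplying the expansions and summing over $n$, we find that $e^{-\mu}(\tilde Ga)_j/a_j$ equals
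\[
1+\frac1j\Big[\Big(\frac{b_3}{b_2^2}-\frac12\Big)\mu^2+\gamma\mu-\frac{\mu^2+2\mu}2\Big]+O(j^{-2})\,.
\]
The bracket vanishes by the choice of $\gamma$.
\end{proof}

\begin{prop}\label{exist}
The spine equation has a solution if and only if \eqref{crit} holds. The solution is then unique. It is proportional to $\lim_{s\to\infty}Q^sa$, and $c_j/a_j$ tends to a positive constant.
\end{prop}

\begin{proof}
We have $\binom kl\le k^l/l!$, and the two sides are comparable for $l\le2\sqrt{\kappa k}$ and large $k$. By Stirling's formula,
\[
\sum_{l\ge1}\binom kla_l\asymp\sum_{l\ge1}\frac{(\kappa k)^l\,l^\gamma}{l!^2}\asymp k^{\gamma/2-1/4}e^{2\sqrt{\kappa k}}=k^\beta e^{\sqrt{8\mu k}/\sigma}\,.
\]
So \eqref{crit} is equivalent to $b_3<\infty$ together with $\sum_lb_la_l<\infty$.

\emph{Necessity and uniqueness.} Let $c$ be a solution. Then \eqref{G} holds. By \eqref{harnack} we can choose $x_0\geq2$ such that $c_{j+1}/a_{j+1}\le\frac12x_0\,c_j/a_j$ for all $j$, and we apply Lemma \ref{approx} with this $x_0$.

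Normalise the rows of $\tilde Q(j,l)a_l/a_j$ to obtain a strictly increasing Markov chain. The products of the normalising factors along its trajectories are bounded above and below. Its increments have uniformly exponential tails, and they equal $1$ with probability bounded below. For a large constant $M$, the chain started at any $i\le j$ therefore visits $[j-M,j]$ with probability at least $\frac12$. It then visits $j$ with probability bounded below. Consequently
\[
V(i,j):=\sum_{s\ge0}\tilde Q^s(i,j)\asymp a_i/a_j\,,\qquad i\le j\,.
\]

The probability that $J$ visits $j$ is at least $V(1,j)c_j$, so $c_j\le Ca_j$. Conversely, by Lemma \ref{few} there is a state $i$ from which, with some probability $\theta>0$, the spine never uses an omitted degree. For $n>i$, decomposing according to the jump by which $J$ reaches or passes $n$ gives
\[
\theta c_i\le\sum_{i\le j<n\le l}V(i,j)\tilde Q(j,l)c_l\le Ca_i\frac{c_n}{a_n}\sum_{j<n\le l}x_0^{\,j-l}\Big(\frac{x_0}2\Big)^{l-n}\le Ca_i\frac{c_n}{a_n}\,.
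\]
Hence $c_j\asymp a_j$, and $\sum b_lc_l<\infty$ implies \eqref{crit}.

If $c'$ is another solution, then $c'-\inf_j(c'_j/c_j)\,c$ is non-negative and satisfies \eqref{spine}. It is not comparable with $a$, so it vanishes. Thus $c'=c$.

\emph{Sufficiency.} Suppose $\sum b_la_l<\infty$. Then \eqref{G} holds, and we take $x_0=2$ in Lemma \ref{approx}. For all $j,l\ge1$,
\begin{equation}\label{submult}
\frac{a_{j+l-1}}{a_ja_l}=\frac1\kappa\Big(\frac{j+l-1}{jl}\Big)^\gamma\frac{j!\,l!}{(j+l-1)!}\le C\,2^{-\min(j,l)/2}\,.
\end{equation}
Applying this $j$ times gives $(Ga)_j\le a_j(C\sum_lb_la_l)^j<\infty$. It also shows that
\[
\zeta_j=\sum_{l>\delta j}b_l\,a_{j+l-1}/a_j
\]
decays exponentially in $j$.

For large $j$ the ratio $a_{j+1}/a_j$ is decreasing. So $a_{j+n}/a_j$ is submultiplicative in $n$, and it is at most $(2\kappa/j)^n$. The terms of $(Ga)_j/a_j$ that involve an omitted degree therefore add up to at most $j\zeta_j(1+C/j+\zeta_j)^{j-1}$. We conclude that
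\[
(Qa)_j=(1+\epsilon_j)a_j\,,\qquad \epsilon_j=O(j^{-2})\,.
\]

Let $(Y_i)$ be the strictly increasing Markov chain with transition probabilities $Q(j,l)a_l/(Qa)_j$. Then
\[
(Q^sa)_j=a_j\,\E\Big[\prod_{i<s}(1+\epsilon_{Y_i})\ \Big|\ Y_0=j\Big]\,.
\]
This is at most $Ca_j$, and as $s\to\infty$ it converges to a positive limit of the form $a_j(1+O(1/j))$. By dominated convergence, the limit is fixed by $Q$.
\end{proof}

\subsection{Properties of the multi-spine measure}

When \eqref{crit} holds, we write $\lambda=\lambda^c$ for the measure defined by the unique solution.

\begin{thm}\label{growth}
Assume \eqref{crit}. Then, $\lambda$-almost surely,
\[
\frac{J_r}r\to\mu\,,\qquad\frac{|D_r|}{r^2}\to\frac{\mu\sigma^2}2\,,\qquad\frac{|B_r|}{r^3}\to\frac{\mu\sigma^2}6\,,\qquad\max_{v\in D_r}k_v=O(r^{1/20})\,.
\]
\end{thm}

\begin{proof}
Take $x_0=2$ in Lemma \ref{approx}. By Lemma \ref{few}, only finitely many steps of $J$ use an omitted degree. Replace the increments of those steps by $0$. By Lemma \ref{approx} and Proposition \ref{exist}, the modified increments have, given the past, uniformly exponential tails and means tending to $\mu$. The strong law for martingales gives $J_r/r\to\mu$.

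By \eqref{reveal} and \eqref{G}, a spine generation of size $j$ contains a spine degree in $[4,\delta j]$ with probability $O(j^{-2})$. By the Borel--Cantelli lemma, the spine degrees are almost surely bounded.

Now condition on the spine, and note that $\xi$ has all moments. The process $Y_r=|D_r|-J_r$ is a critical BGW process with independent immigration. A vertex of spine degree $1$ contributes on average $2b_2=\sigma^2$ immigrants. The immigration from generation $r$ thus has mean $\sigma^2J_r+O(J_{r+1}-J_r)$ and variance $O(r)$. Hence $\E Y_r\sim\mu\sigma^2r^2/2$, and $Y_r-\E Y_r$ is a martingale whose $r$'th increment has variance $O(r^2)$.

Since $\sum r^2/r^4<\infty$, this martingale is almost surely $o(r^2)$. This gives the second limit, and the third follows by summation. Finally, the expected number of vertices in $D_r$ with degree above $r^{1/20}$ decays faster than any power of $r$, which proves the last claim.
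\end{proof}

\subsection{Path switching and the local limit}

It remains to exclude the condensed part in Proposition \ref{mixture} when \eqref{crit} holds. The path of a finite tree with a large root degree starts above a typical path of $\lambda$ and ends below it. We switch the two paths where they cross.

\begin{lem}\label{cross}
Assume \eqref{crit}. There are constants $C$ and $K$ such that, for all $K'>K$ and all large $N$,
\[
\nu_N^{(\mu)}(k_\emptyset\ge K')\le C\,\lambda(k_\emptyset\ge K')\,.
\]
\end{lem}

\begin{proof}
For a path $\vartheta$ of length $n$ starting at $1$, let $\lambda(\vartheta)$ be the probability under $\lambda$ that the breadth-first path begins with $\vartheta$. The $n$'th vertex lies in generation $L(\vartheta)-1$. If $i\le\vartheta_n$ vertices of that generation remain unexplored, then \eqref{ball} gives
\[
\lambda(\vartheta)=W(\vartheta)\,\E H(\vartheta_n-i+S_i)\,.
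\]
Since $H$ is convex and $m=1$, the expectation is non-decreasing in $i$. Also $\E H(S_k)=e^\mu H(k)$ by \eqref{spine}. Hence
\begin{equation}\label{prefix}
W(\vartheta)H(\vartheta_n)\le\lambda(\vartheta)\le e^\mu\,W(\vartheta)H(\vartheta_n)\,.
\end{equation}

Call a positive path $\vartheta$ of length $N$ starting at $1$ \emph{good} if its degrees satisfy
\[
k_i\le K\min(i,\vartheta_{i-1})^{1/20}\,,\qquad 1\le i\le N\,.
\]
If the $i$'th vertex lies in generation $r$, then $i>r$ and $\vartheta_{i-1}\ge J_r$. By Theorem \ref{growth}, we can therefore fix $K$ such that the good paths have $\lambda$-probability at least $\frac12$ for every $N$.

Let $\omega$ be a path of length $N$ from $1$ to $0$ with $\omega_1\ge K'$, and let $\vartheta$ be good, both of positive weight. Since $\vartheta_1<\omega_1$ and $\vartheta_N>\omega_N$, there is a first $n\in[2,N]$ with $\vartheta_n\ge\omega_n$. Write
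\[
x=\vartheta_{n-1}\,,\qquad y=\omega_{n-1}\,,\qquad z=\vartheta_n=x+l-1\,.
\]
Then $x<y\le z+1$ and $x\equiv y\pmod d$. Moreover, $1\le l\le K\min(N,x)^{1/20}$.

Put $s=s_0l^2$, with $s_0$ as in \eqref{llt}, and choose three connectors:
\[
\alpha_1:x\to y\text{ of length }s\,,\qquad\alpha_2:y\to y\text{ of length }s\,,\qquad\alpha_3:y\to z\text{ of length }s+1\,.
\]
They stay at or above $x$, and $s\le Cx$, so $L(\alpha_i)\le C$. By \eqref{llt} and Lemma \ref{paths} ii), each of the three families of connectors has total $W$-weight at least $C^{-1}l^{-3}$. Writing $\omega[i,j]$ for the part of $\omega$ between times $i$ and $j$, define
\[
\omega'=\vartheta[0,n-1]\ \alpha_1\ \omega[n-1,N]\,,\qquad
\vartheta'=\omega[0,n-1]\ \alpha_2\,\alpha_3\ \vartheta[n,N]\,.
\]
The path $\omega'$ goes from $1$ to $0$ and has length $N+s$. The path $\vartheta'$ has length $N+2s$, ends at $\vartheta_N$, and satisfies $\vartheta'_1\ge K'$. Only the $n$'th step of $\vartheta$, of degree $l$, has been discarded. By Lemma \ref{paths} i),
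\begin{equation}\label{weights}
W(\omega)W(\vartheta)\le C\,p_l\,l^9\sum_{\alpha_1,\alpha_2,\alpha_3}W(\omega')W(\vartheta')\,.
\end{equation}

Given $l$ and $n$, the pair $(\omega',\vartheta')$ determines $\omega$, $\vartheta$ and the connectors. Furthermore, $\omega'_i<\vartheta'_i$ for $1\le i<n$, while the two paths agree at time $n-1+s$. So for given $l$ and $(\omega',\vartheta')$ there are at most $s$ possible values of $n$.

Multiply \eqref{weights} by $H(\vartheta_N)$, sum over $\omega$ and $\vartheta$, and use \eqref{prefix} on both sides. This gives
\[
Z_N\,\nu_N^{(\mu)}(k_\emptyset\ge K')\le C\,\lambda(k_\emptyset\ge K')\sum_{l\le KN^{1/20}}p_l\,l^{11}Z_{N+s_0l^2}\,.
\]
For large $N$, all terms have $s_0l^2\le N^{1/5}$. Lemma \ref{ratio} with $\delta=N^{-1/5}$, together with $Z_N\ge e^{-C\sqrt N}$, then gives $Z_{N+s_0l^2}\le CZ_N$. Since $\E\xi^{11}<\infty$, the lemma follows.
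\end{proof}

\begin{thm}\label{main}
Let $m=1$ and $\mu>0$. If \eqref{crit} holds, the measures $\nu_N^{(\mu)}$ converge weakly to the multi-spine measure $\lambda$, given by \eqref{ball} with $c$ the unique solution of \eqref{spine}. Otherwise they converge weakly to the condensation measure $\hat\lambda$.
\end{thm}

\begin{proof}
Let $\nu$ be a limit point, decomposed as in Proposition \ref{mixture}. If \eqref{crit} fails, then $c=0$ by Proposition \ref{exist}, so $\nu=\hat\lambda$. If \eqref{crit} holds, Lemma \ref{cross} gives $\nu(k_\emptyset=\infty)=0$, whereas $\hat\lambda(k_\emptyset=\infty)=1-e^{-\mu}$. Hence $c_1=1$, and $\nu=\lambda$ by uniqueness. Since $\cT$ is compact, the theorem follows.
\end{proof}

\begin{remark}
Uniform planar trees correspond to $p_k=2^{-k-1}$. Then $b_l=1$, $G(j,l)=\binom{l-1}{j-1}$ and $c_j=\mu^{j-1}/(j-1)!$, so \eqref{ball} becomes the formula of \cite{DU} for the measure of a ball. For this tree, Theorem \ref{growth} gives $|B_r|\sim\mu r^3/3$ almost surely.
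\end{remark}

\section*{Appendix}

\subsection*{Proof of Theorem \ref{thmstar}}

We may assume $w_0=1$. Let $I$ be the number of vertices that are not leaves, and fix $\epsilon\in(0,\frac14)$. We first show that
\begin{equation}\label{internal}
\nu_N^{(\mu)}(I>\epsilon N)\to0\,.
\end{equation}
Since $h\le N$, it suffices to prove that for $\mu=0$ this probability decays faster than any exponential. By the cycle lemma, $I$ is then distributed as the number of non-zero entries in a sequence $(k_1,\dots,k_N)$ with sum $N-1$, drawn with weight $\prod w_{k_i}$.

If $I>\epsilon N$, some value $\ell\in[1,2/\epsilon]$ occurs at least $\epsilon^2N/4$ times. Let $K>2/\epsilon$ and $j=\lfloor\epsilon^2N/(4K)\rfloor$. Replace the first $jK$ entries equal to $\ell$ by $j\ell$ entries equal to $K$, followed by zeros. This preserves the sum and, for given $\ell$, is at most $2^N$-to-one. It multiplies the weight by $(w_K^{\ell/K}/w_\ell)^{jK}$. Since $R=0$, we can make $w_K^{1/K}$ arbitrarily large, and \eqref{internal} follows.

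Let $x$ be the number of children of the root that are leaves, and $y$ the number that are not. Fix any $K$, and consider the trees with $I\le\epsilon N$, $y\ge1$ and $x\le Ky$. Detach the fringe tree at one of the $y$ children, leaving a leaf in its place. The result belongs to the set $\cA$ of Lemma \ref{two} with $M=1$ and $\alpha=\frac12$.

The operation can be performed in $y$ ways and undone in $x+1\le(K+1)y$ ways, and it changes the height by at most $1$. These trees therefore have probability at most $C(K+1)\epsilon$. Since $\epsilon$ is arbitrary, \eqref{internal} shows that, with probability tending to $1$, either $y=0$ or $x>Ky\geq K$.

As $K$ is arbitrary, the root degree tends to infinity in probability, and the proportion of leaves among the children of the root tends to $1$. These children are exchangeable, so any fixed one of them is a leaf with probability tending to $1$. This proves the theorem. \qed

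\end{document}
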